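\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Cancelling the single parton scattering background to double parton scattering in Z-boson + jets processes at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Studies of double parton scattering (DPS) in Z + jets events are limited by the background from single parton scattering (SPS). Gluon tagging based on jet fragmentation raises the DPS fraction by 40--50\%. A 2~GeV upper cut on the Z-boson transverse momentum reaches a purity of 50--90\%, and a tighter cut brings no further gain. This paper shows how to cancel the remaining background without simulating it. Jet counts in $n+1$ intervals of the Z-boson transverse momentum are combined with fixed weights of alternating sign. The SPS-to-DPS ratio then acquires $2n$ additional inverse powers of the jet threshold, in every bin of the jet fragmentation variables. This is derived for the exact tree-level matrix elements, and for any number of independent emissions. In the latter approximation, with a parametrization of the measured Z-boson spectrum, three intervals lower the ratio below that of the 2~GeV cut by a factor of at least 11 for 20~GeV jets and at least 190 for 50~GeV jets. The statistical uncertainty grows by a factor of about three. The method also yields the fragmentation properties of DPS jets, and the best tagger built on them, without a hadronization model.
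\end{abstract}

\maketitle

\section{Introduction}

A proton-proton collision at the Large Hadron Collider (LHC) usually contains several parton-parton interactions~\cite{Sjostrand}. When two of them are hard, the process is called double parton scattering (DPS). Its rate probes the spatial distribution of partons and their correlations~\cite{DOS}. DPS has been studied in W + jets, Z + jets and four-jet final states~\cite{ATLASW,CMSW,CMSZ,CMS4j}, and recently in Z + quarkonium production~\cite{CMSY,LHCbZ}. In final states with jets, the results depend on the description of the background from single parton scattering (SPS).

Z + jets production gives access to the dependence of DPS on the scale of the second interaction, provided that this background is under control. Kumar, Bansal and Bansal~\cite{KBB} proposed to reduce it by tagging both jets as gluon-initiated through their fragmentation properties. In their simulation the DPS fraction rises from 0.075 to 0.107--0.119, depending on the tagger and on the hadronization model. After a 10~GeV upper cut on the Z-boson transverse momentum~\cite{KBBS}, it rises from 0.32 to 0.42. The best purity known to the author is that of Andersen, Monni, Rottoli, Salam and Soto-Ontoso~\cite{AMRSS}. With a 2~GeV cut, they find that 50--90\% of the jets come from additional scatterings, and that the gain saturates there. They propose to subtract the remainder with a perturbative calculation, whose uncertainty limits their tests of DPS dynamics.

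The saturation reflects a result of Diehl and Sch\"afer~\cite{DS}: at small transverse momentum, SPS and DPS have the same power behavior. These authors also note that SPS is spread over transverse momenta of the order of the hard scale, while DPS is concentrated at small values. The present paper turns that difference into observables in which SPS is power suppressed relative to DPS, and bounds the remainder. The technique is a form of sideband subtraction. Data-driven subtractions have been used for DPS before, for example by D0, who compared adjacent bins of jet transverse momentum~\cite{D0}. The new elements here are a selection for which the SPS sideband is demonstrably smooth, the resulting power suppression, and an explicit bound that holds for every fragmentation requirement. The study is analytic, and no events were simulated.

Section~\ref{sec:events} defines the two contributions and the selection. Section~\ref{sec:method} constructs the observables and derives the suppression. Section~\ref{sec:results} gives explicit bounds, the application to jet fragmentation and the limitations. Section~\ref{sec:summary} is a summary.

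\section{Event description and selection criteria}\label{sec:events}

\subsection{Event description}

Let $\bm q$ be the transverse momentum of the Z-boson and $t=\bm q^2$. The distribution of $\bm q$ in all Z-boson events, normalized to one, is $W(\bm q)$. The fraction of events with $\bm q^2<t$ is $F(t)$. The number of selected jets in these events, divided by the total number of Z-boson events, is
\begin{equation}
J(t)=D(t)+S(t),\qquad S(t)=\int_{\bm q^2<t}d^2q\;s(\bm q).
\label{eq:J}
\end{equation}
Here $S$ counts the jets from the scattering that produces the Z-boson, and $D$ counts those from other scatterings. As in Ref.~\cite{AMRSS}, overlap and interference between the two sources are neglected. For independent scatterings,
\begin{equation}
D(t)=\nu F(t),\qquad \nu=\sigma_{\rm jet}/\sigma_{\rm eff},
\label{eq:pocket}
\end{equation}
where $\sigma_{\rm jet}$ is the inclusive jet cross-section and $\sigma_{\rm eff}$ is the effective cross-section. Equation~(\ref{eq:pocket}) fixes the size of the signal below. The cancellation of $S$ does not depend on it.

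The fragmentation variables may be the jet axes, multiplicity and $p_{\rm T}D$ of Ref.~\cite{KBB}, or any others. As usual in quark-gluon tagging, their distribution is taken to depend only on the flavor $c$, transverse momentum $\bm p$ and rapidity $y$ of the jet. Any requirement on them is then described by efficiencies $0\le\epsilon_c(|\bm p|,y)\le1$. These need not be known, and need not be smooth.

\subsection{Event selection}

Collisions at an energy $E=13$~TeV are considered. Let $M$ and $Y$ be the mass and rapidity of the muon pair, and $\theta$ the Collins--Soper polar angle~\cite{CS}. The selection is as follows:
\begin{itemize}
\item The muon pair satisfies $80<M<100$~GeV, $|\cos\theta|<0.7$ and $|Y|+{\rm artanh}|\cos\theta|<2.3$.
\item Jets are clustered with the anti-$k_T$ algorithm~\cite{antikt} with radius 0.4. Every jet with $P<|\bm p|<200$~GeV and $|y|<2$ is counted. The threshold $P$ lies between 20 and 50~GeV.
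\item No condition is placed on the jet that balances the counted one.
\end{itemize}
For $|\bm q|<10$~GeV, each muon has transverse momentum at least $(M\sin\theta-|\bm q|)/2>23$~GeV. Its absolute pseudorapidity is at most $2.3-\ln[1-|\bm q|/(M\sin\theta)]<2.5$. The muons are therefore within the acceptance of Ref.~\cite{KBB}.

What matters in this selection is that none of its boundaries moves with $\bm q$. Equal transverse momentum thresholds on two leptons or on two jets produce terms linear in $|\bm q|$~\cite{FR,SS}, which would spoil the cancellation. A version with two reconstructed jets is given at the end of Section~\ref{sec:method}.

\section{Methodology}\label{sec:method}

Let $\beta$ denote the ratio of SPS to DPS, so that the DPS fraction of a selected sample is $1/(1+\beta)$. Cuts on $\bm q$ and on fragmentation cannot make $\beta$ arbitrarily small. At given jet kinematics, split $s$ and $\nu$ into flavor components $s^{(c)}$ and $\nu^{(c)}$. For any acceptance $w(\bm q)\ge0$ and any tagger,
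\begin{equation}
\beta=\frac{\sum_c\epsilon_c\int d^2q\,w\,s^{(c)}}{\sum_c\epsilon_c\,\nu^{(c)}\int d^2q\,w\,W}
\;\ge\;\min_c\,\inf_{\bm q}\frac{s^{(c)}(\bm q)}{\nu^{(c)}W(\bm q)},
\label{eq:floor}
\end{equation}
because a ratio of sums of positive terms is at least the smallest ratio of corresponding terms. The right side does not vanish at small $\bm q$. SPS produces balanced jets of both flavors there, and $W(\bm 0)$ is finite~\cite{PP}. For the gluon fractions quoted in Ref.~\cite{KBB}, 75\% in DPS and 45\% in SPS, even a perfect gluon tag on a jet multiplies $\beta$ only by $0.45/0.75=0.6$. The selections of Refs.~\cite{KBB,KBBS,AMRSS} are all subject to a limit of this kind.

The limit is avoided by weights of both signs. Choose $0<t_1<\dots<t_{n+1}\le P^2/4$. For a function $G$ with $G(0)=0$, define
\begin{equation}
[G]_n=\sum_{i=1}^{n+1}\frac{G(t_i)}{t_i\prod_{j\ne i}(t_i-t_j)}.
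\label{eq:dd}
\end{equation}
This is the divided difference of $G$ on the points $0,t_1,\dots,t_{n+1}$. Two standard properties are needed~\cite{deBoor}:
\begin{equation}
[G]_n=\frac{G^{(n+1)}(\xi)}{(n+1)!},\qquad
[t^{j+1}]_n=h_{j-n}(t_1,\dots,t_{n+1}).
\label{eq:ddprop}
\end{equation}
The first holds for some $\xi\in[0,t_{n+1}]$ if $G$ has $n+1$ continuous derivatives. In the second, $h_m$ is the sum of all monomials of degree $m$, with $h_m=0$ for $m<0$.

Provided $[F]_n\neq0$, the proposed observable is
\begin{equation}
\hat\nu_n=\frac{[J]_n}{[F]_n}=\nu\,(1+\beta_n),\qquad
\beta_n=\frac{[S]_n}{\nu\,[F]_n}.
\label{eq:obs}
\end{equation}
Both $J$ and $F$ are counted in the same data. The case $n=0$, $t_1=(2~{\rm GeV})^2$ is the observable of Ref.~\cite{AMRSS}, and $\beta_0$ is its contamination. For $n\ge1$, the first $n$ Taylor terms of $s$ in $t$ drop out, whatever their coefficients.

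It remains to show that $s$ has such an expansion, governed by hard scales alone. This is not automatic: the inclusive spectrum $W$ is singular at $\bm q=\bm 0$ at every fixed order.

For $|\bm q|\le P/2$, a single parton cannot give a selected jet. The lowest order is therefore $p_1+p_2\to V+p+k$, where $V$ is the muon pair and $p$ is the counted parton. The recoiling parton has rapidity $y'$ and transverse momentum
\begin{equation}
\bm k=-\bm p-\bm q,\qquad |\bm k|\ge P/2,\qquad \bm k\cdot\bm p<0 .
\label{eq:recoil}
\end{equation}
The two partons are more than $\pi/2$ apart in azimuth, so they form separate jets. With $v^\pm=v^0\pm v^3$, the incoming momentum fractions are $x_{1,2}=(V^\pm+p^\pm+k^\pm)/E$. Up to a constant,
\begin{equation}
s(\bm q)=\sum_{\rm channels}\int dM^2\,dY\,d\Omega\,d^2p\,dy\;\epsilon_c
\int_{y_-}^{y_+}dy'\;\frac{f_1(x_1)f_2(x_2)}{x_1x_2}\,|\mathcal M|^2 .
\label{eq:tree}
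\end{equation}
The decay angles $\Omega$ refer to the rest frame reached by a longitudinal and then a transverse boost. Their azimuth is measured from a fixed axis, so the muon momenta are smooth in $\bm q$. The QCD scales are chosen as functions of $M$ and $|\bm p|$. The parton densities are taken in the standard form $f(x)=(1-x)^\delta g(x)$, with $\delta\ge0$ and $g$ smooth on $(0,1]$.

The outer integration region is bounded. Neither it nor $\epsilon_c$ depends on $\bm q$. A singularity in $\bm q$ could then arise in only two places.
\begin{itemize}
\item {\bf Propagators.} In every channel, $|\mathcal M|^2$ is a polynomial in the momenta divided by propagator denominators. The electroweak propagators depend only on $M$. The others are
\begin{align}
&(p_1+p_2)^2,\ (V+p)^2,\ (V+k)^2\ \ge\ M^2,\nonumber\\
&-(p_{1,2}-p)^2=x_{1,2}E\,p^\mp\ \ge\ p^+p^-\ \ge\ P^2,\nonumber\\
&-(p_{1,2}-k)^2=x_{1,2}E\,k^\mp\ \ge\ k^+k^-\ \ge\ P^2/4,\label{eq:prop}\\
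&(p+k)^2=2|\bm p||\bm k|\cosh(y-y')-2\bm p\cdot\bm k\ \ge\ P^2,\nonumber\\
&-(p_{1,2}-V)^2=(p^\pm+k^\pm)V^\mp+\bm q^2\ \ge\ PM\,e^{-|y-Y|}.\nonumber
\end{align}
All are bounded away from zero. The last pair causes the singularity of the inclusive spectrum, and here it is protected by the counted jet.

\item {\bf Endpoints.} The conditions $x_{1,2}=1$ give $|\bm k|e^{\pm y_\pm}=E-V^\pm-p^\pm$. With the cuts above, $y_\pm$ are smooth in $\bm q$ and $L=y_+-y_-$ is bounded away from zero. Substituting $y'=y_-+\lambda L$, with $0\le\lambda\le1$, gives
\begin{equation}
1-x_1=\frac{|\bm k|e^{y_+}}{E}\big(1-e^{-(1-\lambda)L}\big),\qquad
1-x_2=\frac{|\bm k|e^{-y_-}}{E}\big(1-e^{-\lambda L}\big).
\end{equation}
These equal $1-\lambda$ and $\lambda$, respectively, times smooth positive functions. The only non-smooth factors, $(1-\lambda)^{\delta_1}\lambda^{\delta_2}$, are thus bounded and independent of $\bm q$. The fractions $x_{1,2}\ge Me^{-|Y|}/E$ stay away from zero.
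\end{itemize}
Every $\bm q$-derivative of the integrand is therefore bounded on a fixed bounded region, and $s$ is infinitely differentiable for $|\bm q|\le P/2$. It is also rotationally invariant. A smooth even function is a smooth function of the square of its argument~\cite{Whitney}, so
\begin{equation}
S'(t)=\pi s(\bm 0)\,\varphi(t/P^2),\qquad \varphi(0)=1,
\label{eq:phi}
\end{equation}
with $\varphi$ smooth on $[0,1/4]$. By Eq.~(\ref{eq:tree}), $\varphi$ is determined by ratios of hard scales, by the efficiencies, and by the coupling and parton densities at a hard scale. It contains neither the $t_i$ nor the width of the peak of $W$.

Define
\begin{equation}
\beta_*=\frac{\pi s(\bm 0)}{\nu[F]_0},\qquad
Q_n^{2n}=\frac{[F]_0}{|[F]_n|},\qquad
K_n=\max_{0\le u\le1/4}\frac{|\varphi^{(n)}(u)|}{(n+1)!}.
\end{equation}
Then $\beta_0=\beta_*[1+O(t_1/P^2)]$, so $\beta_*$ is the contamination left by the tight cut. Inserting Eq.~(\ref{eq:phi}) in Eqs.~(\ref{eq:ddprop}) and~(\ref{eq:obs}) gives the main result,
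\begin{equation}
\boxed{\;|\beta_n|\le\beta_*\,K_n\left(\frac{Q_n}{P}\right)^{2n}.\;}
\label{eq:main}
\end{equation}
The scale $Q_n$ is a measurable property of the inclusive Z-boson spectrum at small $\bm q$. In the usual power counting, with ratios of hard scales held fixed, SPS has become a power correction to DPS.

The result extends to two reconstructed jets. Count the pairs formed by a selected jet and a second jet in the opposite azimuthal hemisphere, with transverse momentum above $P/2$ and $|y'|<2$. By Eq.~(\ref{eq:recoil}), the new azimuthal and momentum conditions hold automatically at tree level. The $y'$ integral now has fixed limits inside $(y_-,y_+)$, so the proof goes through. There are also mixed pairs, with one jet from each of two independent scatterings. They have the form of Eq.~(\ref{eq:tree}) with threshold $P/2$ and a modified $\epsilon_c$, and they cancel with the SPS. Equation~(\ref{eq:main}) therefore holds for Z + 2-jets with $P$ replaced by $P/2$, including in the condition on $t_{n+1}$, and with $\nu$ the DPS rate of such pairs.

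\section{Results and Discussions}\label{sec:results}

Take the intervals 0--2, 2--6 and 6--10~GeV in $|\bm q|$, so that $(t_1,t_2,t_3)=(4,36,100)$~GeV$^2$. Let $N_i$ and $Z_i$ be the numbers of selected jets and of Z-boson events in them. Equations~(\ref{eq:dd}) and~(\ref{eq:obs}) become
\begin{equation}
\hat\nu_0=\frac{N_1}{Z_1},\qquad
\hat\nu_1=\frac{N_1-\frac18N_2}{Z_1-\frac18Z_2},\qquad
\hat\nu_2=\frac{N_1-\frac{11}{64}N_2+\frac{3}{128}N_3}{Z_1-\frac{11}{64}Z_2+\frac{3}{128}Z_3}.
\label{eq:weights}
\end{equation}
As a check, the intervals have widths $4,32,64$ and centers $2,20,68$ in $t$. In $\hat\nu_2$, a constant density gives $4-5.5+1.5=0$ and a linear one gives $8-110+102=0$.

The DPS signal survives because $W$ is sharply peaked. In the 13~TeV spectrum measured by ATLAS (Table~4 of Ref.~\cite{ATLASpt}), the three intervals contain fractions 0.04838, 0.20875 and 0.17590 of the events. The denominators of $\hat\nu_1$ and $\hat\nu_2$ are then $0.461\,Z_1$ and $0.344\,Z_1$, and
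\begin{equation}
Q_1^2=78.2~{\rm GeV}^2,\qquad Q_2^4=1.048\times10^4~{\rm GeV}^4 .
\label{eq:Qn}
\end{equation}
The ATLAS lepton cuts differ from those of Section~\ref{sec:events}. These values are used as representative, and an analysis would take them from its own sample.

The constants $K_n$ of the tree-level calculation require a numerical integration and are not evaluated here. An explicit bound, which also includes multiple radiation, follows in the independent-emission approximation that underlies transverse momentum resummation~\cite{PP}. Emissions then form a Poisson process with density $\rho$. Their transverse momenta, together with any independent intrinsic momentum, add up to $-\bm q$. In the term with $m$ emissions, the $m$ choices of the counted jet turn the factor $1/m!$ into $1/(m-1)!$. The other emissions then sum to the inclusive distribution, which gives
\begin{equation}
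s(\bm q)=\int_{|\bm p|>P}d^2p\;\rho_\epsilon(|\bm p|)\,W(\bm q+\bm p).
\label{eq:mecke}
\end{equation}
This is the Mecke identity~\cite{LP}. The function $\rho_\epsilon\ge0$ is the emission density times the efficiency, summed over flavor and rapidity. Nothing else about it will be used.

Equation~(\ref{eq:mecke}) involves $W$ only at momenta above $P/2$. In that region it is parametrized as
\begin{equation}
W(\bm k)\propto(\bm k^2+\Lambda^2)^{-a},\qquad \Lambda=8~{\rm GeV},\qquad 1\le a\le2 .
\label{eq:W}
\end{equation}
For $a=3/2$ the normalized form is $F(t)=1-\Lambda/\sqrt{t+\Lambda^2}$. In the bins 10--12, 18--20, 30--33, 39--42 and 48--51~GeV, its ratio to the ATLAS data is 1.02, 0.95, 0.91, 0.95 and 1.06. The data steepen at higher momenta, to $a\approx1.8$ between 50 and 60~GeV, so $a=2$ is used for the highest threshold.

The azimuthal average of $W(\bm q+\bm p)$ follows from
\begin{align}
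(\bm k^2+\Lambda^2)^{-a}&=\frac1{\Gamma(a)}\int_0^\infty d\tau\,\tau^{a-1}e^{-\tau(\bm k^2+\Lambda^2)},\\
\big\langle e^{-\tau(\bm p+\bm q)^2}\big\rangle&=e^{-\tau(\bm p^2+t)}I_0\big(2\tau|\bm p|\sqrt t\,\big)
=e^{-\tau\bm p^2}\sum_{j\ge0}\frac{(-\tau t)^j}{j!}L_j(\tau\bm p^2),
\end{align}
where the last step is a generating function of the Laguerre polynomials~\cite{Szego}. Since $|L_j(z)|\le e^{z/2}$ for $z\ge0$, the sum may be integrated term by term when $t<\Lambda^2+\bm p^2/2$, which holds here. Write $r^2=\bm p^2+\Lambda^2$ and $(a)_j=\Gamma(a+j)/\Gamma(a)$. The result is
\begin{equation}
\langle W(\bm p+\bm q)\rangle=W(\bm p)\sum_{j\ge0}\gamma_j\Big(\frac t{r^2}\Big)^j,\qquad
\gamma_j=(-1)^j\frac{(a)_j}{j!}\,{}_2F_1\Big(-j,a+j;1;\frac{\bm p^2}{r^2}\Big).
\end{equation}
The hypergeometric function is the Jacobi polynomial $P_j^{(0,a-1)}(1-2\bm p^2/r^2)$. For $a\ge1$ its modulus on $[-1,1]$ is at most $(a)_j/j!$ (Theorem~7.32.1 of Ref.~\cite{Szego}).

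Now integrate over $\bm p$ with the non-negative weight $\rho_\epsilon W$, and use $r^2\ge\mu^2\equiv P^2+\Lambda^2$. This gives
\begin{equation}
S(t)=\pi s(\bm 0)\sum_{j\ge0}b_j\frac{t^{j+1}}{\mu^{2j}},\qquad b_0=1,\qquad
|b_j|\le B_j\equiv\frac1{j+1}\left(\frac{(a)_j}{j!}\right)^2 .
\label{eq:series}
\end{equation}
The numbers $B_j$ increase with $a$. For $a=2$ they equal $j+1$. For $a=3/2$, the ratio $B_{j+1}/B_j=(j+\frac32)^2/[(j+1)(j+2)]$ exceeds one, so $B_j$ stays below its limit $1/\Gamma(3/2)^2=4/\pi$.

Apply Eq.~(\ref{eq:ddprop}) to each term, with $u_i=t_i/\mu^2$. The two sums required are
\begin{equation}
\sum_{m\ge0}h_m(u)=\prod_{i=1}^{n+1}\frac1{1-u_i},\qquad
\sum_{m\ge0}(m+n+1)h_m(u)=\prod_{i=1}^{n+1}\frac1{1-u_i}\;\sum_{l=1}^{n+1}\frac1{1-u_l},
\end{equation}
where the second follows from the first by rescaling the $u_i$ and differentiating. Hence
\begin{equation}
\frac{|\beta_n|}{\beta_*}\le C\left(\frac{Q_n^2}{P^2+\Lambda^2}\right)^{n}\prod_{i=1}^{n+1}\frac1{1-u_i},\qquad
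C=\begin{cases}4/\pi,& a\le3/2,\\[2pt] \sum_l(1-u_l)^{-1},& a\le2.\end{cases}
\label{eq:bound}
\end{equation}
The bound is the same for every jet spectrum, flavor composition and fragmentation requirement. Equation~(\ref{eq:series}) also gives $|\beta_0/\beta_*-1|\le(1-u_1)^{-2}-1$, which is below 2\% at $P=20$~GeV and below 0.4\% at 50~GeV. Equation~(\ref{eq:bound}) is therefore a direct comparison with the 2~GeV cut. Its values are listed in Table~\ref{tab:bound}.

\begin{table}
\caption{\label{tab:bound}Upper bounds on $|\beta_n|/\beta_*$, the SPS contamination relative to that left by the 2~GeV cut, for single-jet counting. The entries follow from Eqs.~(\ref{eq:Qn}) and~(\ref{eq:bound}) and are rounded up. They assume independent emissions and Eq.~(\ref{eq:W}).}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{two intervals ($n=1$)} & \multicolumn{2}{c}{three intervals ($n=2$)}\\
~~$P$ (GeV)~~ & ~~$a=3/2$~~ & ~~$a=2$~~ & ~~$a=3/2$~~ & ~~$a=2$~~\\
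\hline
20 & 0.24 & 0.39 & 0.087 & 0.23\\
30 & 0.11 & 0.18 & 0.017 & 0.042\\
40 & 0.062 & 0.098 & 0.0053 & 0.013\\
50 & 0.040 & 0.063 & 0.0022 & 0.0052\\
\end{tabular}
\end{table}

With three intervals, the contamination falls by a factor of at least 11 at 20~GeV and 58 at 30~GeV (for $a=3/2$), and at least 190 at 50~GeV (for $a=2$). For comparison, the rise from 0.32 to 0.42 obtained by gluon tagging~\cite{KBB} is a factor of 1.5 in $\beta$. The lowest purity quoted in Ref.~\cite{AMRSS} is 50\%, or $\beta_0=1$. Even from that value, the DPS share $1/(1+|\beta_2|)$ of the new observable exceeds 0.91, 0.98 and 0.99 at these three thresholds. The improvement is largest at high jet momentum, where the cut alone is least effective. A perturbative SPS calculation can still be subtracted, and its uncertainty then applies only to the small remainder.

The cost is statistical. Let $\kappa=\langle m^2\rangle/\langle m\rangle$, where $m$ is the number of selected jets in an event, so that $\kappa\le2$ for two-jet events. Take $\nu\ll1$, a flat SPS density and a common $\kappa$. Summing the squared weights of Eq.~(\ref{eq:weights}) gives
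\begin{equation}
\frac{\delta\hat\nu_2}{\nu}\simeq\frac1{0.344}\sqrt{\frac{\kappa\,(1.13+1.25\,\beta_*)}{\nu Z_1}} .
\end{equation}
This is at most 3.3 times the uncertainty of $\hat\nu_0$. The corresponding factor for $\hat\nu_1$ is 2.3. Run~3 provides $Z_1\approx10^7$~\cite{AMRSS}. With $\kappa=2$ and $\beta_*=1$, the uncertainty is about 0.6\% for $\nu=10^{-2}$ and 2\% for $\nu=10^{-3}$.

Because Eq.~(\ref{eq:bound}) holds for every efficiency, the fragmentation properties of DPS jets can be measured. Divide the space of fragmentation variables into bins $A$. Let $d_A$ be the fraction of DPS jets in each bin, and define
\begin{equation}
\hat d_A=\frac{[J_A]_n}{[J]_n}=\frac{d_A+e_A}{1+\beta_n},\qquad e_A=\frac{[S_A]_n}{\nu[F]_n}.
\end{equation}
Let $\eta<1$ be $\beta_*$ times the right side of Eq.~(\ref{eq:bound}). Applied to bin $A$, that bound reads $|e_A|\le\eta\,s_A(\bm 0)/s(\bm 0)$. Thus $|\beta_n|\le\sum_A|e_A|\le\eta$, and
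\begin{equation}
\sum_A|\hat d_A-d_A|=\frac{\sum_A|e_A-\beta_nd_A|}{1+\beta_n}\le\frac{2\eta}{1-\eta}.
\label{eq:frag}
\end{equation}

This also determines the best fragmentation tagger for the sample with $|\bm q|<2$~GeV. Accept the bins in decreasing order of $\hat d_A/J_A(t_1)$ until the desired number of jets is reached, and call these acceptances $\hat w_A\in[0,1]$. The ordering maximizes $\sum_Aw_A\hat d_A$ among all taggers $w$ that keep the same number of jets. For any of them,
\begin{equation}
\sum_A(w_A-\hat w_A)\,d_A\le\sum_A(w_A-\hat w_A)(d_A-\hat d_A)\le\frac{2\eta}{1-\eta}.
\end{equation}
Up to this amount and to statistical errors, no tagger using the same bins has a higher DPS efficiency. This includes gluon taggers trained on simulation. The choice between \textsc{pythia}8 and \textsc{herwig}++ training, which moves the DPS fraction of Ref.~\cite{KBB} from 0.113 to 0.107, does not arise. Extracting distributions with signed weights~\cite{sPlot} and training classifiers on mixed samples~\cite{CWoLa} are established ideas. What is added here is the bound of Eq.~(\ref{eq:frag}), which needs no SPS template.

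These results have four limitations.

First, the smoothness of $s$ has been derived at tree level and for independent emissions, and is an assumption beyond these cases. Table~\ref{tab:bound} is a bound within the second approximation, which becomes less accurate as $P$ approaches $M$. Loop graphs do have a singularity at $\bm q=\bm 0$, which is at most logarithmic in the one-loop Standard Model amplitudes of Ref.~\cite{GS}. It arises when both incoming partons split and the four daughters collide in pairs. The weights do not remove it, and its size is not computed here. It describes two separate scatterings, and the scheme of Ref.~\cite{DGS} assigns this region to DPS. Beyond tree level, $S$ should be understood in that scheme.

Second, parton splitting is expected to violate Eq.~(\ref{eq:pocket}). Reference~\cite{AMRSS} estimates an effect of 25--30\% between cuts of 2 and 15~GeV. If the DPS rates per event in the three intervals are $\nu_{\rm I}$, $\nu_{\rm II}$ and $\nu_{\rm III}$, the DPS part of $\hat\nu_2$ is
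\begin{equation}
2.91\,\nu_{\rm I}-2.16\,\nu_{\rm II}+0.25\,\nu_{\rm III}.
\end{equation}
SPS cancels as before, but a DPS model must be compared with this combination, which also replaces $\nu$ in $\beta_2$. Since Eq.~(\ref{eq:pocket}) predicts the same DPS part for every choice of the $t_i$, varying them tests the independence of the two scatterings.

Third, the weights are signed. They purify rates and distributions, but they do not label individual events.

Fourth, detector effects have not been studied. Pileup jets are independent of $\bm q$ and behave like the signal, so they must be removed by vertex association or subtracted separately.

\section{Summary}\label{sec:summary}

Cuts on jet fragmentation and on the Z-boson transverse momentum leave a finite SPS background in Z + jets events. With a suitable selection, this background is a smooth function of the squared Z-boson transverse momentum on the scale of the jet threshold $P$, whereas DPS follows the narrow peak of the inclusive spectrum. A fixed combination of $n+1$ jet counts then suppresses the SPS-to-DPS ratio by a further factor of order $(Q_n/P)^{2n}$, with $Q_1\approx9$~GeV and $Q_2\approx10$~GeV. This has been derived for the exact tree-level matrix elements and in the independent-emission approximation. In the latter, three counts improve on the 2~GeV cut by a factor of at least 11 at $P=20$~GeV and 190 at $P=50$~GeV, for about three times the statistical uncertainty. The same combination gives the fragmentation properties of DPS jets and the best tagger based on them, directly from data. An evaluation with next-to-leading-order Z + 2-jets matrix elements and a detector simulation remains to be done.

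\end{document}
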